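\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\sW}{\mathsf W}
\newcommand{\cG}{\mathcal G}
\newcommand{\fX}{\mathfrak X}
\newcommand{\rot}{\mathrm{rot}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\im}{Im}

\title{Wishart Multipliers and the Conditional Bootstrap\\ of High-Dimensional Covariance Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

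\begin{document}
\maketitle

\begin{abstract}
We identify the conditional law of an arbitrary statistic of a bootstrapped covariance matrix, and we construct multipliers that make the bootstrap consistent when the dimension $p$ is proportional to the sample size $n$. For Gaussian data with any covariance and any dimension, exchangeable multipliers act conditionally on the data as if they had been conjugated by a Haar orthogonal matrix. The mean squared error is at most $16K/n$, where $K$ is the expected number of distinct multipliers, and this order is sharp. We then take as multipliers the eigenvalues of an independent square Wishart matrix, tied in small groups. For all $p\le(1-\tau)n$, the resulting bootstrap is consistent for every measurable function of the whitened sample covariance matrix. It also reproduces every Gaussian parametric bootstrap, and it is consistent for least squares contrasts. Conversely, if $p/n\to c\in(0,1)$, any multipliers that are consistent for all such functions must have the Marchenko--Pastur law as their limiting empirical distribution. For non-Gaussian data with independent components, the same bootstrap recovers the Tracy--Widom law of the largest root conditionally on the data.
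\end{abstract}

\section{Introduction}

The multiplier bootstrap replaces a sample covariance matrix $S=\sum_i\mathbf s_i\mathbf s_i^*$ by $Q=\sum_iw_i\mathbf s_i\mathbf s_i^*$, with random weights $w_i$ drawn independently of the data. The conditional law of $Q$ given the data then stands in for the sampling law of $S$. Efron's bootstrap \cite{Efron}, the Bayesian bootstrap and subsampling all have this form. In fixed dimension, essentially only the mean and variance of the weights matter \cite{PW}. When $p$ is comparable to $n$, the usual weights fail for eigenvalues \cite{EPpca} and for regression coefficients \cite{EPreg}.

Xie \cite{Xie} asked whether multipliers can reproduce the behavior of the extreme eigenvalues in this regime. For i.i.d.\ multipliers, that paper obtains Fr\'echet, Gumbel, Weibull, Gaussian and degenerate conditional limits, but no conditional Tracy--Widom limit. We study the question for all statistics at once:

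\medskip
\emph{What is the conditional law of the multiplier bootstrap in high dimensions, and is there a choice of multipliers that makes it correct?}

\subsection{Summary of related results}

The successful bootstraps for spectral statistics in the proportional regime mostly abandon reweighting. Lopes, Blandino and Aue \cite{LBA} and Wang and Lopes \cite{WL} simulate from a fitted model to treat linear spectral statistics. D\"ornemann and Lopes \cite{DL} use a Gaussian parametric bootstrap for the leading eigenvalues. Dette and Rohde \cite{DR} resample coordinates as well as observations.

Among reweighting methods, Ding, Hu and Xie \cite{DHX} use multipliers of small variance to obtain a Gaussian approximation on a scale larger than the Tracy--Widom scale. El Karoui and Purdom \cite{EPreg} match the variance of a least squares contrast by tuning the weights $1-\alpha+\alpha\,\mathrm{Poisson}(1)$ to the ratio $p/n$. Each of these results concerns a particular class of statistics.

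On the probabilistic side, Goldstein, Lebowitz, Tumulka and Zangh\`i \cite{GLTZ} proved that the vectors of a random orthonormal basis are equidistributed on the sphere for every test function. Lemma \ref{lem:flag} below is an analogue for the subspaces spanned by those vectors. Kashlak \cite{Kashlak} studies asymptotic invariance and equivalence of randomization tests for regular statistics. Our argument needs no regularity. It uses the spectral gap of Kac's walk, due to Maslen \cite{Maslen} and to Carlen, Carvalho and Loss \cite{CCL}.

\subsection{Overview of the results and contributions}

Section \ref{sec:rot} answers the first half of the question. For Gaussian data, Theorem \ref{thm:rot} shows that randomly permuting the weights has the same conditional effect as randomly rotating them. This holds for every measurable statistic, every dimension and every covariance, provided that the weights take $o(n)$ distinct values. Corollary \ref{cor:cont} covers continuous weights for statistics with a modulus of continuity.

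Section \ref{sec:wish} answers the second half. The multipliers should be the eigenvalues of a Wishart matrix. With this choice, Theorem \ref{thm:wish} shows that $S^{-1/2}QS^{-1/2}$ consistently mimics $\Sigma^{-1/2}S\Sigma^{-1/2}$ for every statistic. The multipliers depend on neither $p$ nor $\Sigma$, and no bias correction is used. Theorem \ref{thm:nec} shows that their limiting law is forced: the Poisson law behind Efron's bootstrap has to be replaced by the free Poisson, or Marchenko--Pastur, law. Section \ref{sec:univ} proves the conditional Tracy--Widom law for the largest root under the moment assumptions of \cite{Xie}.

The results have the following limits. The statements about arbitrary statistics are proved for Gaussian data only, and the rate in Theorem \ref{thm:wish} is logarithmic. For non-Gaussian data in high dimensions we treat only the largest root. The population mean is known throughout.

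Section \ref{sec:strategy} outlines the proofs, which are given in full in the appendices.

\medskip
\noindent\textbf{Conventions.} Eigenvalues are in decreasing order. Positive constants $C,c_0$ may change from line to line. We write $\|\cdot\|_2$ for $L^2$ norms, $|\cdot|$ for Euclidean norms of vectors and tensors, and $\Delta(x)=\prod_{i<j}|x_i-x_j|$. Statistics are Borel measurable and may depend on $n$ in any way.

\section{The model and assumptions}

The observations are the columns $\mathbf s_1,\dots,\mathbf s_n$ of $\Sigma^{1/2}X$, where $\Sigma$ is any $p\times p$ positive definite matrix. Put
\[
S=\Sigma^{1/2}XX^*\Sigma^{1/2},\qquad Q=\Sigma^{1/2}XWX^*\Sigma^{1/2},\qquad W=\diag(w_1,\dots,w_n).
\]
The multipliers $w_i\ge0$ are exchangeable and independent of $X$. In the notation of \cite{Xie}, $w_i=\xi_i^2$. We use one of two assumptions on the data.

\begin{assumption}\label{ass:G}
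The entries of $X$ are i.i.d.\ $N(0,1/n)$.
\end{assumption}

\begin{assumption}\label{ass:iid}
The entries of $X$ are i.i.d.\ with mean $0$ and variance $1/n$, and $\E|\sqrt n\,x_{11}|^k\le C_k$ for every $k$.
\end{assumption}

When $S$ is invertible, the bootstrap counterpart of the pivot $\Sigma^{-1/2}S\Sigma^{-1/2}=XX^*$ is
\[
M=S^{-1/2}QS^{-1/2}.
\]
We write $\sW$ for a white Wishart matrix, that is, a copy of $XX^*$ under Assumption \ref{ass:G}, independent of everything else.

\begin{definition}[Wishart multipliers]\label{def:mult}
Let $b\ge1$ be an integer. Let $s_1>\dots>s_n$ be the singular values of an $n\times n$ matrix $G$ with i.i.d.\ $N(0,1)$ entries, independent of the data. Going down the list, split the $s_i$ into consecutive groups. Make each group as long as possible subject to having at most $b$ elements and diameter at most $b/\sqrt n$. Let $\bar s_i$ be the mean of the group containing $s_i$. The \emph{Wishart multipliers with group size $b$} are the numbers $\bar s_i^2/n$ in uniformly random order.
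\end{definition}

A new $G$ is drawn for each bootstrap replicate. For $b=1$ the multipliers are the eigenvalues of $GG^*/n$. For $b=o(n)$ their maximum tends to $4$, and their empirical distribution tends to the Marchenko--Pastur law
\[
\mathrm{MP}(dx)=\frac1{2\pi}\sqrt{\frac{4-x}{x}}\,dx,\qquad 0<x<4 .
\]

\section{Multiplier bootstrap meets random rotations}\label{sec:rot}

Let $O$ be Haar distributed on $O(n)$ and independent of $(X,W)$. Define
\[
Q^\rot=\Sigma^{1/2}XOWO^*X^*\Sigma^{1/2}.
\]
The conditional law of $Q^\rot$ given $X$ depends on $S$ alone. Let $K$ be the number of distinct values among $w_1,\dots,w_n$, and set $\theta=\min\{1,16\,\E K/n\}$.

\begin{theorem}[Conditional law of the bootstrap]\label{thm:rot}
Under Assumption \ref{ass:G}, the following hold for all $n$, $p$ and $\Sigma$.
\begin{enumerate}
\item[(1)] For every square integrable statistic $g(S,Q)$,
\[
\E\Big(\E[g(S,Q)\mid X]-\E[g(S,Q^\rot)\mid X]\Big)^2\le\theta\,\Var g(S,Q).
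\]
\item[(2)] For every real statistic $T$, with an absolute constant $C$,
\[
\E\sup_t\Big|\PP(T(S,Q)\le t\mid X)-\PP(T(S,Q^\rot)\le t\mid X)\Big|\le C\sqrt\theta\,\log(e/\theta).
\]
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:sharp}
Two-point multipliers and subsampling have $\theta=O(1/n)$. Efron's bootstrap has $\theta=O(\log n/n)$. The order $K/n$ cannot be improved. Let $p=n=Kb$, and let the multipliers be a random permutation of $K\ge2$ fixed values, each repeated $b$ times. Appendix \ref{app:rot} gives a statistic for which the left side of (1) equals
\[
\frac{3b}{b+2}\cdot\frac{K-1}{n-1}\,\Var g .
\]
In particular, some restriction on $K$ is necessary.
\end{remark}

\begin{corollary}[Continuous multipliers]\label{cor:cont}
Suppose Assumption \ref{ass:G} holds and $|g|\le1$. Suppose that, for every $\epsilon>0$, $|g(S,Q)-g(S,Q')|\le L\epsilon$ whenever $0\preceq Q-Q'\preceq\epsilon S$. Then for arbitrary exchangeable multipliers,
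\[
\big\|\E[g(S,Q)\mid X]-\E[g(S,Q^\rot)\mid X]\big\|_2\le6\Big(\frac{L\,\E\max_iw_i}{n}\Big)^{1/3}+\frac4{\sqrt n}.
\]
\end{corollary}

For Lipschitz functions of eigenvalues on the Tracy--Widom scale, restricted to $\|S\|\le C$, one has $L=O(n^{2/3})$. For the bounded multipliers of \cite{Xie}, the error is then $O(n^{-1/9})$ in every one of the edge regimes.

\section{Multiplier bootstrap meets the Wishart law}\label{sec:wish}

\begin{theorem}[Consistency for every statistic]\label{thm:wish}
Fix $\tau\in(0,1)$. Suppose Assumption \ref{ass:G} holds, and use Wishart multipliers with $b\to\infty$ and $b^2=o(\log n)$. The following bounds hold uniformly over $1\le p\le(1-\tau)n$, over $\Sigma$, and over the statistics.
\begin{enumerate}
\item[(1)] If $|g|\le1$, then
\[
\big\|\E[g(S,M)\mid X]-\E[g(S,\sW)\mid X]\big\|_2\le8b^{-1/2}+n^{-1/2+o(1)}.
\]
\item[(2)] For every real statistic $T$ and all large $n$,
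\[
\E\sup_t\big|\PP(T(S,M)\le t\mid X)-\PP(T(S,\sW)\le t\mid X)\big|\le Cb^{-1/2}\log b .
\]
\end{enumerate}
In particular, for every sequence of real statistics $T_n$,
\begin{equation}\label{eq:cons}
\sup_t\Big|\PP(T_n(M)\le t\mid X)-\PP\big(T_n(\Sigma^{-1/2}S\Sigma^{-1/2})\le t\big)\Big|\to0\quad\text{in probability.}
\end{equation}
\end{theorem}

Statement \eqref{eq:cons} includes the extreme roots, likelihood ratio statistics, linear spectral statistics, individual spacings and functions of eigenvectors. The statistic need not have a limit law. Since $T$ may also depend on $S$, the theorem applies beyond pivots.

\begin{corollary}\label{cor:app}
Suppose the assumptions of Theorem \ref{thm:wish} hold.
\begin{enumerate}
\item[(1)] Let $\widehat\Sigma\succeq0$ be any function of $S$, and apply the multipliers to the transformed data $\widehat\Sigma^{1/2}S^{-1/2}\mathbf s_i$. For any real statistic of the resulting covariance matrix and of $S$, the conditional law is within Kolmogorov distance $o_\PP(1)$ of its law under the Gaussian parametric bootstrap with covariance $\widehat\Sigma$.
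\item[(2)] Regress the last coordinate of the observations on the other $p-1$ coordinates. Let $\beta$, $\widehat\beta$ and $\widehat\beta^w$ be the population, least squares and weighted least squares coefficients. For any deterministic $v\ne0$,
\[
\sup_t\big|\PP(v^*(\widehat\beta^w-\widehat\beta)\le t\mid X)-\PP(v^*(\widehat\beta-\beta)\le t)\big|\to0\quad\text{in probability.}
\]
\end{enumerate}
\end{corollary}

The transformation in (1) is that of Beran and Srivastava \cite{BS}. By (1), each consistency theorem for a Gaussian parametric bootstrap in this range of $p$ becomes a theorem about multipliers. An example is the result of \cite{DL} on the leading eigenvalues of $S$ with unknown $\Sigma$. Part (2) gives a pairs bootstrap with the same weights for all ratios $p/n$ bounded away from $1$, in contrast with \cite{EPreg}.

\begin{theorem}[Necessity of the Marchenko--Pastur law]\label{thm:nec}
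Suppose Assumption \ref{ass:G} holds and $p/n\to c\in(0,1)$. If some exchangeable multipliers satisfy \eqref{eq:cons} for every sequence $T_n$, then $n^{-1}\sum_i\delta_{w_i}\to\mathrm{MP}$ weakly in probability.
\end{theorem}

\begin{remark}
First, the moments of $\mathrm{MP}$ are $1,2,5,14,\dots$, while those of $\mathrm{Poisson}(1)$ are $1,2,5,15,\dots$. Since the means and variances agree, Wishart multipliers remain a valid nonparametric bootstrap in fixed dimension, by \cite{PW} after an asymptotically negligible normalization.

Second, i.i.d.\ multipliers with law $\mathrm{MP}$ do not work when $p\asymp n$. They make $\tr M$ fluctuate on the scale $\sqrt n$, whereas $\tr\sW$ fluctuates on the scale $1$.

Third, the supremum over statistics cannot be moved inside the expectation. Given $X$, the matrix $M$ lies in a subspace of dimension at most $n$. Its conditional law is therefore singular to the law of $\sW$ once $p(p+1)/2>n$.
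\end{remark}

\section{The largest root for non-Gaussian data}\label{sec:univ}

Put $\phi=p/n$ and
\[
t_n(x)=(1+\sqrt\phi)^2+x\,\phi^{-1/6}(1+\sqrt\phi)^{4/3}n^{-2/3}.
\]
Let $\mathrm{TW}$ be the type-1 Tracy--Widom distribution function. It is known that $\PP(\lambda_1(\Sigma^{-1}S)\le t_n(x))\to\mathrm{TW}(x)$ \cite{Johnstone,FJ}.

\begin{theorem}[Conditional Tracy--Widom law]\label{thm:TW}
Suppose Assumption \ref{ass:iid} holds and $p/n\to c\in(0,1)$. Use Wishart multipliers with any $b=o(n^{1/3})$, including $b=1$. Then, for every $\Sigma$,
\[
\sup_x\big|\PP\big(\lambda_1(S^{-1}Q)\le t_n(x)\mid X\big)-\mathrm{TW}(x)\big|\to0\quad\text{in probability.}
\]
Hence \eqref{eq:cons} holds for $T_n=\lambda_1$.
\end{theorem}

The matrix $S$ is invertible with probability tending to one, and the statistic may be defined arbitrarily otherwise.

\section{Strategy of the proofs}\label{sec:strategy}

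The matrix $Q$ does not change when two observations with equal weights are rotated into each other. A statistic of $Q$ is therefore annihilated by part of the generator of Kac's walk. The random permutation makes this part a random sample of the whole generator. A second moment estimate and the spectral gap then give Theorem \ref{thm:rot}.

For untied Wishart multipliers, $OWO^*$ is exactly a Wishart matrix, and so is its $p\times p$ corner. Theorem \ref{thm:rot} requires ties, however, and ties make $OWO^*$ singular with respect to the Wishart law. The main task is to show that the corner does not see them.

\begin{proposition}\label{prop:TV}
For the multipliers and dimensions of Theorem \ref{thm:wish}, the upper left $p\times p$ corner of $OWO^*$ is within total variation distance $n^{-1/2+o(1)}$ of $\sW$.
\end{proposition}

We expand a test function in Hermite polynomials. Passing to a corner damps the high degrees, by an identity for zonal polynomials. Up to degree about $n^{3/2}$, the effect of the ties is small because it averages out under permutations within the groups. The remaining tail has $L^2$ norm $e^{-c_0n\log n}$. To use this, we show that after $b$ rows are removed, the tied law is dominated by $e^{Cnb^2}$ times the untied law, up to an exponentially unlikely event. This rests on an exact recursion for a Vandermonde determinant with ties.

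Theorem \ref{thm:TW} follows from the Gaussian case by a Green function comparison for two independent bootstrap replicates.

\appendix

\section{Preliminary results}\label{app:prelim}

\paragraph{Kac's walk.} For a pair $e=\{i,j\}$, let $P_e$ be the orthogonal projection on $L^2(SO(n))$ that averages $f(O)$ over right multiplication by rotations of the $(i,j)$ plane. Put $A_e=I-P_e$ and $\mathcal A=\sum_eA_e$. Kac's walk on $SO(n)$ has spectral gap $(n+2)/(2n(n-1))$ \cite{Maslen,CCL}. Equivalently,
\begin{equation}\label{eq:kac}
\mathcal A\succeq\frac{n+2}4\quad\text{on functions of mean zero.}
\end{equation}

\paragraph{Zonal polynomials.} The zonal polynomials $C_\kappa$, indexed by partitions $\kappa$ of $k$ with at most $m$ parts, form a basis of the homogeneous symmetric polynomials of degree $k$ in $m$ eigenvalues. They are unchanged when zero eigenvalues are appended. For symmetric $m\times m$ matrices $J,Y$, and for $\kappa$ with at most $p\le m$ parts, \cite[Section 7.2]{Muirhead} gives
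\begin{equation}\label{eq:zonal}
\int_{O(m)}C_\kappa(JOYO^*)\,dO=\frac{C_\kappa(J)C_\kappa(Y)}{C_\kappa(I_m)},\qquad
\frac{C_\kappa(I_p)}{C_\kappa(I_m)}=\prod_{(i,j)\in\kappa}\frac{p+2j-i-1}{m+2j-i-1}.
\end{equation}

\paragraph{Gaussian matrices.} Let $G_l$ denote the first $l$ rows of $G$. By \cite[Theorem 3.2.18]{Muirhead}, the ordered eigenvalues of $G_lG_l^*/n$ have density
\begin{equation}\label{eq:lag}
f_l(y)=\frac{\Delta(y)}{Z_l}\prod_{j=1}^ly_j^{(n-l-1)/2}e^{-ny_j/2},\qquad
\frac1{Z_l}=\frac{\pi^{l/2}(n/2)^{nl/2}}{\prod_{i=1}^l\Gamma(\frac i2)\Gamma(\frac{n-i+1}2)} .
\end{equation}
We also use the standard bounds $\E s_1\le2\sqrt n$ and $\PP(s_1>3\sqrt n)\le e^{-n/2}$. Finally, if $\ell$ belongs to the Wiener chaos of order $r$, then
\begin{equation}\label{eq:chaos}
\E|\nabla^j\ell(G)|^2\le r^j\|\ell\|_2^2\qquad(j\ge0).
\end{equation}

\section{Proofs for Section \ref{sec:rot}}\label{app:rot}

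\begin{lemma}\label{lem:flag}
Fix a partition of $\{1,\dots,n\}$ into $K$ blocks, and let $\pi$ be a uniform permutation. For each $\pi$, let $f_\pi\in L^2(SO(n))$ have mean zero. Suppose that $A_ef_\pi=0$ whenever $e$ lies in a block of the permuted partition. Then
\[
\|\E_\pi f_\pi\|_2^2\le\frac{16K}n\,\E_\pi\|f_\pi\|_2^2 .
\]
\end{lemma}

\begin{proof}
By Jensen's inequality we may assume $K\le n/16$, and so $n\ge16$. Let $n'$ be the number of indices in blocks of size at least two. Then $n-n'\le K$ and $n'\ge15n/16$. Define a vector $a$ indexed by pairs:
\[
a_e=\frac{n(n-1)}{n'(|B|-1)}\quad\text{if $e$ lies in the block $B$},\qquad a_e=0\quad\text{if $e$ lies in no block}.
\]
Its entries have mean $1$. Let $a^\pi$ be the corresponding vector for the permuted partition.

We claim that the covariance matrix of $a^\pi$ has norm at most $3K$. The permutation representation on pairs splits into three inequivalent irreducible spaces $V_0,V_1,V_2$, of dimensions $1$, $n-1$ and $n(n-3)/2$. Here $V_0$ consists of the constants, and $V_1$ of the vectors $(\varphi_i+\varphi_j)$ with $\sum_i\varphi_i=0$. By Schur's lemma, the covariance vanishes on $V_0$ and equals $|a^{(r)}|^2/\dim V_r$ on $V_r$ for $r=1,2$, where $a^{(r)}$ is the projection of $a$.

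The row sums $\rho_i=\sum_{j\ne i}a_{\{i,j\}}$ equal $n(n-1)/n'$ for $n'$ indices and vanish for the others. Hence
\[
\frac{|a^{(1)}|^2}{n-1}=\frac{\sum_i(\rho_i-(n-1))^2}{(n-1)(n-2)}=\frac{n(n-1)(n-n')}{n'(n-2)}\le3K .
\]
Each block contributes at most $n^2(n-1)^2/n'^2$ to $|a|^2$, so
\[
\frac{|a^{(2)}|^2}{n(n-3)/2}\le2K\,\frac{n^2}{n'^2}\,\frac{(n-1)^2}{n(n-3)}\le3K .
\]
This proves the claim.

Put $F=\E_\pi f_\pi$ and $u=\mathcal A^{-1}F$. Since $a_e^\pi A_ef_\pi=0$ for every $e$,
\[
\|F\|_2^2=\E_\pi\Big\langle f_\pi,\sum_eA_eu\Big\rangle=\E_\pi\Big\langle f_\pi,\sum_e(1-a_e^\pi)A_eu\Big\rangle .
\]
By the claim and \eqref{eq:kac},
\[
\E_\pi\Big\|\sum_e(1-a^\pi_e)A_eu\Big\|_2^2\le3K\sum_e\|A_eu\|_2^2=3K\langle F,\mathcal A^{-1}F\rangle\le\frac{12K}{n+2}\|F\|_2^2 .
\]
The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rot}]
(1) First condition on the multiset $\omega$ of multipliers, so that $W=W_\pi$ for a uniform permutation $\pi$. Write $X=X'O$, where $X'$ has the law of $X$ and $O$ is an independent Haar element of $SO(n)$. Then $S$ is a function of $X'$. Fix $X'$, and regard $g(S,Q)$ as a function $g_\pi(O)$.

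A rotation in the plane of two equal weights commutes with $W_\pi$. Thus $A_eg_\pi=0$ for such pairs $e$. The reflection $\diag(-1,1,\dots,1)$ also commutes with $W_\pi$, so the mean of $g_\pi$ over $SO(n)$ equals its mean over $O(n)$. This mean does not depend on $\pi$ and equals $\E[g(S,Q^\rot)\mid X,\omega]$.

Apply Lemma \ref{lem:flag} to the centered functions, and integrate over $X'$. For fixed $\omega$, this gives
\[
\big\|\E[g(S,Q)-g(S,Q^\rot)\mid X,\omega]\big\|_2\le\big(\min\{1,16K/n\}\,\E[g(S,Q)^2\mid\omega]\big)^{1/2}.
\]
Average over $\omega$, using the Minkowski and Cauchy--Schwarz inequalities. We obtain (1) with $\E g^2$ in place of $\Var g$. Subtracting a constant from $g$ gives (1).

(2) The pairs $(S,Q)$ and $(S,Q^\rot)$ have the same law. So $F_S(t)=\PP(T(S,Q^\rot)\le t\mid X)$ is the distribution function of $T=T(S,Q)$ given $S$. Let $V$ be an independent uniform variable on $[0,1]$, and set $U=(1-V)F_S(T-)+VF_S(T)$. Then $U$ is uniform given $S$, and
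\[
\{U<F_S(t)\}\subset\{T\le t\}\subset\{U\le F_S(t)\}.
\]
For a dyadic interval $I$, apply (1) to $g=\PP(U\in I\mid S,Q)$. This shows that $\delta_I=\PP(U\in I\mid X)-|I|$ satisfies $\E\delta_I^2\le\theta|I|$. Summing over $I$ gives $\E\max_{|I|=2^{-j}}|\delta_I|\le\sqrt\theta$ for each $j$.

An interval $[0,k2^{-J}]$ with $k<2^J$ is a union of at most one dyadic interval from each level $1\le j\le J$. By monotonicity, the expectation in (2) is at most $J\sqrt\theta+2^{-J}$. Take $J=\lceil\log_2(2/\theta)\rceil$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cont}]
Round each weight down to a multiple of $\epsilon$. This changes $g(S,Q)$ and $g(S,Q^\rot)$ by at most $L\epsilon$, and it leaves at most $1+\max_iw_i/\epsilon$ distinct values. By Theorem \ref{thm:rot}, the left side is at most
\[
2L\epsilon+4n^{-1/2}\big(1+\E\max_iw_i/\epsilon\big)^{1/2}.
\]
Choose $\epsilon^3=\E\max_iw_i/(nL^2)$.
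\end{proof}

\begin{proof}[Proof of the sharpness claim in Remark \ref{rem:sharp}]
Here $M=UWU^*$, where $U=S^{-1/2}\Sigma^{1/2}X$ is Haar distributed and independent of $S$. Let $R_a$ be the squared length of the projection of the first basis vector onto the $a$-th eigenspace of $M$, and put $g=\sum_aR_a^2$. Then
\[
\E[g\mid X]=\frac{b-1}{n-1}+\frac{n-b}{n-1}\sum_iU_{1i}^4 ,
\]
while the conditional mean for $Q^\rot$ is constant. The vector $(R_a)$ is Dirichlet with parameters $b/2$. Its moments give
\[
\Var g=\frac{(K-1)b(b+2)}{2(n/2+1)^2(n/2+2)(n/2+3)} .
\]
The same formula with $(K,b)=(n,1)$ gives $\Var\sum_iU_{1i}^4$. Taking the ratio proves the claim.
\end{proof}

\section{Proofs for Section \ref{sec:wish}}

In Appendices \ref{app:deg}--\ref{app:TV} we assume $b^2=o(\log n)$ and $p\le(1-\tau)n$, take $n$ large, and put $m=n-b$. Thus $m-p\ge\tau n/2$. Write $G=U\diag(s)V^*$, where $U$ and $V$ are Haar distributed and $U,V,s$ are independent. Set
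\[
\bar G=U\diag(\bar s)V^*,\qquad w_i^0=s_i^2/n,\qquad w_i=\bar s_i^2/n ,
\]
with the weights now in decreasing order. Let $\gamma_l$ and $\nu_l$ be the laws of the first $l$ rows of $G$ and $\bar G$. Both are invariant under the two-sided action of $O(l)\times O(n)$. We call functions and sets with this symmetry \emph{invariant}. Unless another measure is indicated, $L^2$ norms of functions refer to the Gaussian measure.

\subsection{Estimates for polynomials}\label{app:deg}

For an invariant function $g$ on $\R^{p\times n}$, define an invariant function on $\R^{m\times n}$ by
\[
\mathcal Rg(Y)=\int_{O(m)}g\big((OY)_p\big)\,dO ,
\]
where the subscript denotes the first $p$ rows. The operator $\mathcal R$ preserves the order of each Wiener chaos. Invariant functions have components of even order only.

\begin{lemma}\label{lem:contract}
If $g$ is invariant and lies in the chaos of order $2k$, then
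\[
\|\mathcal Rg\|_2^2\le c_k\|g\|_2^2,\qquad c_k=(1+2k/n)^{-\tau n/4}.
\]
\end{lemma}

\begin{proof}
Identify an element of the chaos with its homogeneous part of top degree. This identification commutes with orthogonal changes of variables. The invariant elements therefore have the basis $C_\kappa(YY^*)$, $|\kappa|=k$. By \eqref{eq:zonal}, $\mathcal R$ maps $C_\kappa$ to $C_\kappa(I_p)C_\kappa(I_m)^{-1}C_\kappa$.

On invariant functions, the adjoint $\mathcal R^*$ is the conditional expectation given the first $p$ rows. On top degree parts it sets the other rows to zero, so it maps $C_\kappa$ to $C_\kappa$. The eigenvalues of the self-adjoint operator $\mathcal R^*\mathcal R$ on this chaos are thus the ratios in \eqref{eq:zonal}.

Each factor in that product increases with $2j-i-1$. If the boxes of $\kappa$ are numbered $0,\dots,k-1$ row by row, box number $r$ has $2j-i-1\le2r$. So each eigenvalue is at most
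\[
\prod_{r=0}^{k-1}\frac{p+2r}{m+2r}\le\exp\Big(-\sum_{r=0}^{k-1}\frac{m-p}{m+2r}\Big)\le\Big(1+\frac{2k}m\Big)^{-(m-p)/2}\le c_k.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:low}
If $h$ is invariant on $\R^{m\times n}$ and lies in the chaos of order $2k\ge2$, then
\[
\|h\|_{L^2(\nu_m)}\le e^{3b\sqrt k}\|h\|_2,\qquad\Big|\int h\,d\nu_m\Big|\le\sqrt{b/n}\;e^{3b\sqrt k}\|h\|_2 .
\]
\end{lemma}

\begin{proof}
Put $d=s-\bar s$. By Definition \ref{def:mult}, $|d_i|\le b/\sqrt n$. Hence $|G-\bar G|=|d|\le b$. On each group $B$, the restriction $d_B$ has sum zero and $|d_B|^2\le b^3/n$. For any polynomial $\ell$, Taylor's formula gives
\begin{equation}\label{eq:shift}
|\nabla^j\ell(\bar G)|\le\sum_{i\ge0}\frac{b^i}{i!}|\nabla^{i+j}\ell(G)| .
\end{equation}
Regard $h$ as a function on $\R^{n\times n}$. Then \eqref{eq:shift} with $j=0$ and \eqref{eq:chaos} prove the first bound.

For the second, let $\ell$ be the average of $h$ over left multiplication by $O(n)$. It is invariant and lies in the same chaos. Moreover,
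\[
\|\ell\|_2\le\|h\|_2,\qquad\E\ell(G)=0,\qquad\E\ell(\bar G)=\int h\,d\nu_m .
\]
Let $\pi$ be uniform among the permutations that preserve every group, and put $D_\pi=U\diag(d_\pi)V^*$. The matrices $\bar G+D_\pi$ and $G$ have the same singular values, and $\E_\pi D_\pi=0$. Therefore
\[
\ell(G)-\ell(\bar G)=\sum_{j\ge2}\frac1{j!}\big\langle\nabla^j\ell(\bar G),\E_\pi D_\pi^{\otimes j}\big\rangle .
\]
The contributions of the groups to $\langle d,d_\pi\rangle$ are independent and centered. This gives $\E_\pi\langle d,d_\pi\rangle^2\le\sum_B|d_B|^4\le b^5/n$. For $j\ge2$ it follows that
\[
|\E_\pi D_\pi^{\otimes j}|^2=\E_\pi\langle d,d_\pi\rangle^j\le b^{2j-4}\cdot b^5/n=b^{2j}\cdot b/n .
\]
Now \eqref{eq:shift} and \eqref{eq:chaos} yield
\[
|\E\ell(\bar G)|\le\sqrt{b/n}\sum_{i,j\ge0}\frac{(b\sqrt{2k})^{i+j}}{i!\,j!}\|h\|_2\le\sqrt{b/n}\;e^{3b\sqrt k}\|h\|_2.\qedhere
\]
\end{proof}

\subsection{Domination after removing $b$ rows}

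\begin{lemma}\label{lem:dom}
Every invariant Borel set $A\subset\R^{m\times n}$ satisfies
\[
\nu_m(A)\le e^{Cnb^2}\gamma_m(A)+e^{-c_0n}.
\]
\end{lemma}

\begin{proof}
Let $x^{(l)}$ be the spectrum of the $l\times l$ corner of $U\diag(w)U^*$. Then $x^{(n)}=w$, and $x^{(m)}$ has the law of the spectrum of $YY^*/n$ under $\nu_m$.

By orthogonal invariance, we may generate $x^{(l-1)}$ as the spectrum of the compression of $\diag(x^{(l)})$ to the orthogonal complement of $u^{(l)}$. The vectors $u^{(l)}\in\R^l$ are uniform on the unit sphere, and independent of each other and of $s$.

\emph{Step 1: a good event.} Let $\Omega$ be the event on which
\begin{gather*}
s_1\le3\sqrt n,\qquad\prod_iw_i^0\ge e^{-Cn},\qquad f_n(w^0)\ge n!\,e^{-Cn},\\
\prod_i\min\{1,n(u_i^{(l)})^2\}\ge e^{-Cn}\quad\text{for }m<l\le n .
\end{gather*}
For large $C$ we have $\PP(\Omega^c)\le e^{-c_0n}$. To check the second condition, write $\prod_iw_i^0=n!\,n^{-n}\prod_i(\chi_i^2/i)$ with independent factors. Their moments of order $-1/4$ are uniformly bounded, so Markov's inequality applies. For the third, the set of ordered vectors in $[0,9]^n$ has volume $9^n/n!$. For the last, write $u^{(l)}=\xi/|\xi|$ with $\xi$ standard Gaussian. Then use $\PP(|\xi|^2>4n)\le e^{-n/2}$ and $\E\min\{1,\xi_1^2/4\}^{-1/4}<\infty$. The estimates in Steps 2--4 are made on $\Omega$.

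\emph{Step 2: the effect of tying.} Define $\Delta_*(x)$ like $\Delta(x)$, but with a factor $1/n$ for each tied pair. The function $\log(a^2-a'^2)=\log(a-a')+\log(a+a')$ is concave on $a>a'>0$. By Jensen's inequality, tying does not decrease the contribution to $\Delta$ from pairs in different groups. At most $nb/2$ pairs lie in a common group, and each has $|w_i^0-w_j^0|\le6b/n$. Thus
\begin{equation}\label{eq:top}
\Delta(w^0)\le(6b)^{nb/2}\Delta_*(w).
\end{equation}

\emph{Step 3: one compression.} Let $z_1>\dots>z_q$ be the distinct entries of $x^{(l)}$, with multiplicities $n_a$. Let $\zeta_a$ be the sum of $(u_i^{(l)})^2$ over the indices belonging to $z_a$. Put
\[
\mathsf P(t)=\prod_a(t-z_a),\qquad\mathsf R(t)=\mathsf P(t)\sum_a\frac{\zeta_a}{t-z_a}=\prod_{j=1}^{q-1}(t-y_j).
\]
Then $x^{(l-1)}$ consists of the $z_a$ with multiplicities $n_a-1$, together with the simple roots $y_j$. These roots strictly interlace the $z_a$. In particular $x^{(m+1)}$ has no ties.

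Set $\beta_j=-\mathsf P(y_j)/\mathsf R'(y_j)>0$. Expanding $\mathsf P/\mathsf R$ at infinity gives
\[
\sum_j\beta_j=\sum_a\zeta_az_a^2-\Big(\sum_a\zeta_az_a\Big)^2\le81 .
\]
We have $\mathsf R(z_a)=\zeta_a\mathsf P'(z_a)$ and $\prod_a|\mathsf R(z_a)|=\prod_j|\mathsf P(y_j)|$. Hence
\[
\Delta(z)^2\prod_a\zeta_a=\Delta(y)^2\prod_j\beta_j .
\]
Substitute these identities in
\[
\Delta_*(x^{(l-1)})=n^{-\sum_a(n_a-1)(n_a-2)/2}\,\Delta(y)\prod_a|\mathsf R(z_a)|^{n_a-1}\prod_{a<a'}|z_a-z_{a'}|^{(n_a-1)(n_{a'}-1)} .
\]
The exponent of $|z_a-z_{a'}|$ becomes $n_an_{a'}$, and we obtain the recursion
\[
\frac{\Delta_*(x^{(l-1)})}{\Delta_*(x^{(l)})}=n^{-1/2}\prod_a(n\zeta_a)^{n_a-1/2}\prod_j(n\beta_j)^{-1/2}.
\]
The first product is at least $\prod_i\min\{1,n(u_i^{(l)})^2\}\ge e^{-Cn}$. The second is at least $\exp(-\frac n2\sum_j\beta_j)\ge e^{-41n}$. Iterating and using \eqref{eq:top},
\begin{equation}\label{eq:vdm}
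\Delta(w^0)\le e^{Cnb^2}\Delta(x^{(m+1)}).
\end{equation}

\emph{Step 4: comparison of densities.} Write $x=x^{(m+1)}$ and $y=x^{(m)}$. In this last compression, $\zeta$ is Dirichlet with all parameters $1/2$. The map $y\mapsto\zeta$ has Jacobian $\Delta(y)/\Delta(x)$; this is the Dixon--Anderson change of variables \cite[Section 4.2]{Forrester}. The conditional density of $y$ is therefore
\[
q(y\mid x)=\frac{\Gamma(\frac{m+1}2)}{\pi^{(m+1)/2}}\,\frac{\Delta(y)}{\Delta(x)}\prod_{i=1}^{m+1}\zeta_i^{-1/2},
\]
and on $\Omega$,
\begin{equation}\label{eq:q}
q(y\mid x)\le e^{Cn}n^n\,\frac{\Delta(y)}{\Delta(x)} .
\end{equation}

Interlacing and the arithmetic--geometric mean inequality give
\[
\prod_jy_j\ge9^{-b}\prod_iw_i\ge9^{-b}\prod_iw_i^0\ge e^{-Cn}.
\]
Also $\sum_jy_j\le\sum_iw_i\le\sum_iw_i^0$. For $m<l\le n$, \eqref{eq:lag} and Stirling's formula give
\[
\frac{Z_{l-1}}{Z_l}=\frac{\sqrt\pi\,(n/2)^{n/2}}{\Gamma(\frac l2)\Gamma(\frac{n-l+1}2)}\le e^{Cn}.
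\]
It follows that
\[
f_m(y)\ge\frac{e^{-Cnb}}{Z_n}\Delta(y)\,e^{-\frac n2\sum_iw_i^0}
=e^{-Cnb}\frac{\Delta(y)}{\Delta(w^0)}f_n(w^0)\prod_i\sqrt{w_i^0}
\ge e^{-C'nb}\,n!\,\frac{\Delta(y)}{\Delta(w^0)} .
\]
Together with \eqref{eq:vdm}, \eqref{eq:q} and $n^n\le e^nn!$, this shows that $q(y\mid x)\le e^{Cnb^2}f_m(y)$ on $\Omega$.

Identify $A$ with a set of spectra. Then
\[
\nu_m(A)\le\PP(\Omega^c)+\E\int_Aq(y\mid x)\,\mathbf 1\{q(y\mid x)\le e^{Cnb^2}f_m(y)\}\,dy\le e^{-c_0n}+e^{Cnb^2}\gamma_m(A).\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:TV}}\label{app:TV}

The corner of $OWO^*$ has the law of $YY^*/n$ under $\nu_p$, and $\sW$ has its law under $\gamma_p$. It suffices to compare $\nu_p$ and $\gamma_p$. Since both are invariant, we need only consider invariant test functions $g$ with $|g|\le1$.

Put $h=\mathcal Rg$. Then $|h|\le1$, $\int g\,d\nu_p=\int h\,d\nu_m$ and $\int g\,d\gamma_p=\int h\,d\gamma_m$. Let $h_k$ be the component of $h$ in the chaos of order $2k$. Let $k_0=\lceil n^{3/2}\rceil$, and define $h_>=h-\sum_{k=0}^{k_0}h_k$ pointwise. Lemma \ref{lem:contract} gives
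\[
\|h_k\|_2\le\sqrt{c_k}\le e^{-\tau\min\{k,n\}/8},\qquad\|h_>\|_2^2\le c_{k_0}\le n^{-\tau n/8}.
\]
Splitting the following sum at $k=n$, we get
\[
\Lambda:=\sum_{k=1}^{k_0}\sqrt{c_k}\,e^{3b\sqrt k}\le Ce^{Cb^2}+k_0e^{-\tau n/8+3b\sqrt{k_0}}=n^{o(1)},
\]
where $C$ depends on $\tau$. By Lemma \ref{lem:low},
\[
\sum_{k=1}^{k_0}\Big|\int h_k\,d\nu_m\Big|\le\sqrt{b/n}\,\Lambda,\qquad\|h_>\|_{L^2(\nu_m)}\le2+\Lambda .
\]

The invariant set $A=\{|h_>|>1/n\}$ has $\gamma_m(A)\le n^{2-\tau n/8}$. Since $b^2=o(\log n)$, Lemma \ref{lem:dom} gives $\nu_m(A)\le2e^{-c_0n}$. As $h_0=\int g\,d\gamma_p$, we conclude that
\[
\Big|\int g\,d\nu_p-\int g\,d\gamma_p\Big|\le\sqrt{b/n}\,\Lambda+\frac1n+(2+\Lambda)\,\nu_m(A)^{1/2}\le n^{-1/2+o(1)} .
\]
\hfill$\square$

\subsection{Proofs of the main statements}

\begin{proof}[Proof of Theorem \ref{thm:wish}]
Every group except the last ends for one of two reasons. Either it has $b$ elements, or the next group starts more than $b/\sqrt n$ below its first element. Thus $K\le1+n/b+s_1\sqrt n/b$. This gives $\E K\le4n/b$ and $\theta\le64/b$.

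The matrix $S^{-1/2}\Sigma^{1/2}X$ has orthonormal rows. Hence, given $X$, the matrix $S^{-1/2}Q^\rot S^{-1/2}$ has the law of the $p\times p$ corner of $OWO^*$. Both bounds now follow from Theorem \ref{thm:rot} and Proposition \ref{prop:TV}. Statement \eqref{eq:cons} is the special case of (2) in which $T$ does not depend on $S$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:app}]
The two bootstrap matrices in (1) are $\widehat\Sigma^{1/2}M\widehat\Sigma^{1/2}$ and $\widehat\Sigma^{1/2}\sW\widehat\Sigma^{1/2}$. So (1) follows from Theorem \ref{thm:wish}(2).

For (2), take $\widehat\Sigma=S$ in (1). Let $\Sigma_{11}$ be the covariance of the regressors and $\sigma^2(\Sigma)$ the residual variance. Put $\varrho(\Sigma)^2=\sigma^2(\Sigma)\,v^*\Sigma_{11}^{-1}v$. By the standard Wishart identities \cite[Section 3.2]{Muirhead}, $v^*(\widehat\beta-\beta)$ has the law of $\varrho(\Sigma)N/\chi_{n-p+2}$, where $N$ is standard normal and independent of the denominator.

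Under the parametric bootstrap, the conditional law is the same with $\varrho(S)$ in place of $\varrho(\Sigma)$. The ratio $\varrho(S)^2/\varrho(\Sigma)^2$ is distributed as a quotient $\chi^2_{n-p+1}/\chi^2_{n-p+2}$ of independent variables. It tends to $1$ in probability, which proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nec}]
Apply \eqref{eq:cons} to indicator functions and take expectations. This shows that the total variation distance between $M$ and $\sW$ tends to zero. So $\|M\|\le5$ with probability tending to one. Also, the spectral distribution of $M$ converges in probability to the Marchenko--Pastur law of ratio $c$, whose $k$-th free cumulant is $c^{k-1}$.

Unconditionally, $M$ has the law of $O_pWO_p^*$. Keeping only the largest weight gives $\|O_pWO_p^*\|\ge(c+o_\PP(1))\max_iw_i$. Thus $\max_iw_i\le6/c$ with probability tending to one.

Suppose that the conclusion fails. Along a subsequence, the empirical distribution of the weights then stays away from $\mathrm{MP}$ with probability bounded below. By Markov's inequality and compactness, we can select deterministic weight vectors with three properties:
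\begin{itemize}
\item they are bounded by $6/c$;
\item their empirical distributions converge to some $\mu\ne\mathrm{MP}$;
\item the spectral distribution of $O_pWO_p^*$ still converges in probability to the Marchenko--Pastur law of ratio $c$.
\end{itemize}
By asymptotic freeness and the formula for compression by a free projection \cite[Lectures 14 and 23]{NS}, this limit has free cumulants $c^{k-1}\kappa_k(\mu)$. Hence $\kappa_k(\mu)=1$ for all $k$. This means $\mu=\mathrm{MP}$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:TW}}

Couple the multipliers for different $b$ through the same $G$ and the same permutation. On $\{s_1\le3\sqrt n\}$ they differ from the untied multipliers by at most $6b/n=o(n^{-2/3})$. The same bound holds for the change in $\lambda_1(S^{-1}Q)$. We may therefore take $b=\lceil\log\log n\rceil$. For Gaussian data, the result then follows from Theorem \ref{thm:wish} and \cite{Johnstone}.

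Fix $x$. It suffices to show that the first two moments of $\PP(\lambda_1(S^{-1}Q)\le t_n(x)\mid X)$ are asymptotically the same as for Gaussian data. Uniformity in $x$ then follows from the continuity of $\mathrm{TW}$. Put
\[
Z=\sqrt{n/p}\,X^*,\qquad T=W-t_n(x)I=\diag(t_\alpha),\qquad H=Z^*TZ .
\]
When $S$ is invertible, $\lambda_1(S^{-1}Q)\le t_n(x)$ is equivalent to $\lambda_1(H)\le0$. The second moment therefore involves two such matrices $H_1,H_2$, with the same $Z$ and independent weights.

We condition on both weight vectors. By a subsequence argument, we may assume that each has maximum tending to $4$ and empirical distribution tending to $\mathrm{MP}$. We must show that
\begin{equation}\label{eq:goal}
\PP\big(\lambda_1(H_1)\le0,\ \lambda_1(H_2)\le0\big)
\end{equation}
differs from its Gaussian value by $o(1)$. The first moment is the case $H_1=H_2$. We use the results of Fan and Johnstone \cite{FJ}, numbered as in the arXiv version, and the comparison method of \cite{EYY}.

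\emph{Step 1: regularity of the edge.} The edges for $H$ are the local extreme values of
\[
z_0(\mathfrak m)=-\frac1{\mathfrak m}+\frac1p\sum_\alpha\frac{t_\alpha}{1+t_\alpha\mathfrak m}.
\]
Put $t_+=(1+\sqrt c)^2<4$. For $u>4-t_+$, let $\mathsf g\in(0,1/2)$ be the Cauchy transform of $\mathrm{MP}$ at $u+t_+$, so that $u+t_+=1/(\mathsf g(1-\mathsf g))$. Then
\[
z_0(-1/u)\to\frac uc\,(u\mathsf g-1+c)=\frac{u\,\big((1+\sqrt c)\mathsf g-\sqrt c\big)^2}{c\,(1-\mathsf g)},
\]
locally uniformly together with all derivatives.

The limit has a nondegenerate minimum at $\mathsf g=\sqrt c/(1+\sqrt c)<1/2$. So $z_0$ has a local minimum $\mathfrak m_*\in(-1/\max_\alpha t_\alpha,0)$ with the following properties. The point $\mathfrak m_*$ is bounded, it stays away from all poles of $z_0$, and $z_0''(\mathfrak m_*)\asymp1$. Thus $E_*=z_0(\mathfrak m_*)$ is a regular right edge in the sense of \cite[Definition 2.5]{FJ}. There is no pole in $(\mathfrak m_*,0)$, so the ordering of edges in \cite[Proposition 2.1]{FJ} shows that $E_*$ is the rightmost edge.

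\emph{Step 2: inputs from \cite{FJ}.} Fix a small $\epsilon>0$, and set
\[
r=p^{-2/3+\epsilon},\qquad l=p^{-2/3-\epsilon},\qquad\eta=p^{-2/3-9\epsilon},\qquad\Psi=p^{-1/3+9\epsilon}.
\]
We write $O_\prec(\Psi)$ for a quantity that is at most $p^\delta\Psi$ with probability $1-p^{-D}$, for all fixed $\delta,D>0$ and large $p$. Let $\psi$ be a smooth function with values in $[0,1]$, equal to $1$ below $\pi/3$ and to $0$ above $2\pi/3$. Define
\[
\cG(z)=\begin{pmatrix}-zI&Z^*\\Z&-T^{-1}\end{pmatrix}^{-1},\qquad
\fX(y)=\int_y^{E_*+r}\im\tr(H-y'-\mathrm i\eta)^{-1}dy' .
\]
If $T$ is singular, $\cG$ is defined by continuity. We use three facts.
\begin{enumerate}
\item[(a)] For some $\gamma\asymp1$, the variable $(\gamma p)^{2/3}(\lambda_1(H)-E_*)$ converges in law to $\mathrm{TW}$ \cite[Theorems 2.7 and 2.9]{FJ}.
\item[(b)] Let $z=y+\mathrm i\eta$ with $|y-E_*|\le r$. For $i\le p$ and $\alpha\le n$,
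\[
\cG_{ii}=\mathfrak m_*+O_\prec(\Psi),\qquad\cG_{\alpha\alpha}=-\frac{t_\alpha}{1+t_\alpha\mathfrak m_*}+O_\prec(\Psi),\qquad\cG_{\alpha i}=O_\prec(\Psi)
\]
\cite[Proposition 3.3 and Theorem 3.5]{FJ}.
\item[(c)] For $|y-E_*|\le r$, we have $\PP(\lambda_1(H)\le y)\le\E\psi(\fX(y+l))+o(1)$ \cite[Lemma 3.7]{FJ}.
\end{enumerate}

If $|E_*|>r/2$, then by (a) the event $\{\lambda_1(H)\le0\}$ has probability $o(1)$ or $1-o(1)$, according to the sign of $E_*$ and for every entry law. Either \eqref{eq:goal} is then negligible, or this event can be dropped from it. So we assume $|E_*|\le r/2$ for both matrices, and write $\fX=\fX(-l)$.

Since $\eta\ll l$, an eigenvalue in $(0,E_*+r/2]$ forces $\psi(\fX)=0$. By (a), it follows that $\psi(\fX)\le\mathbf 1\{\lambda_1(H)\le0\}$ with probability $1-o(1)$. By (c) at $y=-2l$ and by (a), the expectations of the two sides differ by $o(1)$. Hence the two sides are close in $L^1$, and \eqref{eq:goal} equals $\E F+o(1)$, where
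\[
F=\psi(\fX_1)\psi(\fX_2).
\]

\emph{Step 3: comparison.} Interpolate by $\sqrt\vartheta Z+\sqrt{1-\vartheta}Z'$, where $Z'$ is Gaussian with the same variances. Fact (b) holds uniformly in $\vartheta\in[0,1]$. A finite resolvent expansion shows that it persists when one entry is replaced by any number of size at most $p^{-1/2+\epsilon}$. On the exceptional events, the bound $\|(H-z)^{-1}\|\le1/\eta$ and the moment assumption suffice to take expectations.

Write $\partial=\partial/\partial Z_{\alpha i}$. Let $[f]$ denote the increment of $f$ between the points $-l+\mathrm i\eta$ and $E_*+r+\mathrm i\eta$. Since $\partial\tr(H-z)^{-1}=-2\partial_z\cG_{\alpha i}$, we have
\[
\partial\fX=-2[\im\cG_{\alpha i}].
\]
Each higher derivative is the increment of the imaginary part of a real polynomial in $\cG_{ii},\cG_{\alpha\alpha},\cG_{\alpha i}$. The leading terms in (b) are real. Hence all derivatives of $\fX$ and of $F$ of fixed positive order are $O_\prec(\Psi)$.

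In the cumulant expansion, the second order terms cancel. This leaves
\[
\Big|\frac d{d\vartheta}\E F\Big|\le Cp^{-3/2}\sum_{\alpha,i}|\E\,\partial^3F|+O(p^{\epsilon}\Psi).
\]
Moreover,
\[
\partial^3F=\sum_{a=1}^2F_a\,\partial^3\fX_a+O_\prec(\Psi^2),\qquad
\partial^2\cG_{\alpha i}=6\cG_{\alpha\alpha}\cG_{ii}\cG_{\alpha i}+2\cG_{\alpha i}^3,
\]
where $F_a=\partial F/\partial\fX_a$. By (b), $\E\,\partial^3F$ is a bounded combination of the real and imaginary parts of terms $\E[F_a\cG_{\alpha i}]$, up to an error $O(p^\epsilon\Psi^2)$.

Let a superscript $(i)$ indicate removal of the $i$-th column of $Z$. The Schur complement formula gives
\[
\cG_{\alpha i}=-\cG_{ii}L,\qquad L=\sum_\beta\cG^{(i)}_{\alpha\beta}Z_{\beta i}.
\]
Thus $L=O_\prec(\Psi)$ and $\cG_{\alpha i}=-\mathfrak m_*L+O_\prec(\Psi^2)$. Cramer's rule gives
\[
\tr(H-z)^{-1}-\tr(H^{(i)}-z)^{-1}=\partial_z\log\cG_{ii}.
\]
Since $\im\cG_{ii}>0$ and $\mathfrak m_*$ is negative and bounded away from zero, we get $\fX-\fX^{(i)}=[\arg\cG_{ii}]=O_\prec(\Psi)$. Therefore $F_a=F_a^{(i)}+O_\prec(\Psi)$.

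The variable $L$ has mean zero given the other columns, so $\E[F_a^{(i)}L]=0$. Hence $\E[F_a\cG_{\alpha i}]=O(p^\epsilon\Psi^2)$, and
\[
\Big|\frac d{d\vartheta}\E F\Big|\le Cp^\epsilon\big(p^{1/2}\Psi^2+\Psi\big)=O(p^{-1/6+19\epsilon}).
\]
For small $\epsilon$ this tends to zero. Integrating over $\vartheta$ completes the proof.\hfill$\square$

\end{document}
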